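# Multipartite entanglement and isolated singularities in every format

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=\mathbb P^{k_1}\times\dots\times\mathbb P^{k_n}$ be the variety of separable states of a multipartite system, and let $\delta=\sum k_i-2\max k_i$. We determine the systems whose hyperplane sections have only simple isolated singularities: they are those with $\delta\le1$, four qubits, and three qutrits. For $\delta\ge0$, the largest corank of an isolated singular point is exactly $\delta$, except for three qubits. Corank is asymptotically the only obstruction: a given isolated singularity of corank $c$ is the unique singular point of a hyperplane section in all but finitely many formats with $\delta\ge c$, and its discriminant appears in the hyperdeterminant. We also give the direct relation between the $3\times3\times3$ hyperdeterminant and the $D_4$ discriminant asked for by Holweck and Jaffali.

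**Keywords:** entanglement, Segre varieties, hyperdeterminants, singularity theory.

## I. Introduction

Consider a system with Hilbert space $\mathcal H=\mathbb C^{k_1+1}\otimes\dots\otimes\mathbb C^{k_n+1}$, where $n\ge2$ and $1\le k_1\le\dots\le k_n$. We call $\mathbf k=(k_1,\dots,k_n)$ its *format*. Its separable states form the Segre variety
$$X=\mathbb P^{k_1}\times\dots\times\mathbb P^{k_n}\subset\mathbb P(\mathcal H).$$
A state $|\varphi\rangle$ defines the hyperplane section $X_\varphi=\{[\psi]\in X:\langle\varphi|\psi\rangle=0\}$. The singularities of $X_\varphi$ are invariant under stochastic local operations and classical communication (SLOCC). Put
$$d=\dim X=\sum k_i,\qquad \delta=d-2k_n .$$
The forms $\langle\varphi|$ with singular section make up a hypersurface exactly when $\delta\ge0$. Its equation is the hyperdeterminant $\mathrm{Det}$ [4, Ch. 14].

Holweck and Jaffali [1] proved that for three qutrits, $\mathbf k=(2,2,2)$, the isolated singular points of the sections have type $A_1$, $A_2$, $A_3$ or $D_4$. Holweck, Luque and Planat [2], following an idea of Knop [3], had found the same list for four qubits. Both proofs run through a classification of SLOCC orbits by computer algebra. We use no orbit classification and treat every format.

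**Theorem 1.**

(a) *If $\delta<0$, no section has an isolated singular point. If $\delta\ge0$, the largest corank of an isolated singular point of a section is exactly $\delta$. The only exception is three qubits, where it is $0$.*

(b) *Let $f$ be any isolated singularity, with corank $c\le\delta$ and Milnor number $\mu$. Suppose that*
$$d\ge6(c+1)\mu,\qquad\text{or that the system consists of } n\ge c\,(2\lfloor\log_2\mu\rfloor+3)+2\text{ qubits.}$$
*Then some section $X_\varphi$ has exactly one singular point, and this point has type $f$. Near $\langle\varphi|$, the hypersurface $\mathrm{Det}=0$ is isomorphic to $\Sigma_f\times\mathbb C^{\dim\mathcal H-\mu}$, where $\Sigma_f$ is the discriminant of the miniversal deformation of $f$.*

**Theorem 2.** *The following are equivalent.*

1. *All isolated singular points of all sections are simple.*
2. *Only finitely many types of isolated singular points occur.*
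3. *Either $\delta\le1$, or the system is four qubits or three qutrits.*

*In every other format, infinitely many simple elliptic types occur, each as the only singular point of a section.*

The next statement addresses the question that closes [1].

**Theorem 3.** *For $\lambda\in\mathbb C^4$ consider the three-qutrit form*
$$\begin{aligned}\langle\varphi_\lambda|={}&\langle101|+\langle112|+\langle212|+\langle220|-\langle011|-\langle022|\\&+\lambda_1\langle210|+\lambda_2\langle100|+\lambda_3\langle200|+\lambda_4\langle000|.\end{aligned}$$
*Up to a nonzero constant, $\mathrm{Det}(\varphi_\lambda)$ is the discriminant of the miniversal deformation of $D_4$,*
$$x_1x_2(x_1+x_2)+\lambda_1x_1x_2+\lambda_2x_1+\lambda_3x_2+\lambda_4. \tag{1}$$

For general formats, the closest earlier work is that of Weyman and Zelevinsky [5], applied to entanglement by Miyake [6]. It describes the components of the singular locus of $\mathrm{Det}$, but not which singular types occur. Petitjean and Holweck [7] recently studied multiplicities and contact loci of multiqubit sections. Isolated singular points always have multiplicity two (Lemma 2), so multiplicity does not distinguish them.

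Several of our tools are classical. Lemma 1 is a local form of the Cayley trick, and Lemma 3 is the idea behind Schläfli's method [4]. Encoding polynomials by multilinear equations in auxiliary variables goes back to Valiant's universality of the determinant [8] and Datta's universality of Nash equilibria [9]. Those results do not give the sharp corank condition or the uniqueness of the singular point.

Section II collects the tools. Sections III and IV prove Theorems 1 and 2. Section V treats the stratification of the hyperdeterminant and proves Theorem 3, and Section VI concludes.

## II. Isolated singularities

### A. Simple and simple elliptic singularities

We use the standard theory of [10]. Let $f\in\mathcal O=\mathbb C\{x\}$ have an isolated critical point at $0$, with $f(0)=0$. Write $\mathfrak m$ for the maximal ideal, $J(f)$ for the gradient ideal, $Q_f=\mathcal O/J(f)$ and $\mu=\dim Q_f$.

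The *corank* $c$ of $f$ is the dimension of the kernel of its Hessian. Two germs are *stably equivalent* if they differ by a change of coordinates after nondegenerate quadratic forms in new variables are added. The germ $f$ is stably equivalent to a germ in $\mathfrak m^3$ in $c$ variables, whose cubic term is the restriction of the cubic term of $f$ to the kernel. A singular point of a hypersurface has *type* $f$ if some local equation is stably equivalent to $f$.

If $e_1,\dots,e_\mu$ represent a basis of $Q_f$, the miniversal deformation is $f+\sum\lambda_ie_i$. Its discriminant $\Sigma_f\subset(\mathbb C^\mu,0)$ consists of the $\lambda$ for which the zero set is singular near $0$. It depends only on the stable class of $f$.

The simple types are $A_\mu$, $D_\mu$, $E_6$, $E_7$, $E_8$. Corank at most one means type $A_\mu$. We also need the three *simple elliptic* families, none of which is simple [10, 11]:

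- $P_8$: a smooth cubic form in three variables;
- $X_9$: a product of four pairwise non-proportional linear forms in two variables;
- $J_{10}$: $\prod_{i=0}^2(s-a_it^2)$, with the $a_i$ distinct.

Their moduli are the $j$-invariants of the cubic, of the four lines, and of $(a_0,a_1,a_2,\infty)$. Different values give different types. These germs are quasihomogeneous. The gradient ideal of such a germ contains every germ of higher weight than its own, and adding such a term does not change its class.

### B. Computing the singular type of a section

Let $V=\mathcal H^*$ be the space of multilinear forms. By homogeneity, a point under study can be taken to be $p=|0\dots0\rangle$. The affine chart centred at $p$ is $U_1\oplus\dots\oplus U_n$, with $U_a=\mathbb C^{k_a}$. In this chart, $V$ is the space of *multiaffine* polynomials, those of degree at most one in each *block* $U_a$. We identify a form with its polynomial.

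If the section $F=0$ is singular at $p$, the quadratic part of $F$ is $F_2=\sum_{a<b}B_{ab}$, with $B_{ab}$ bilinear on $U_a\times U_b$. Let $K$ be the kernel of $F_2$.

**Lemma 1.** *Let $F=g_0(v)+\sum_{i=1}^m w_ig_i(v)$. Suppose that all $g_i$ vanish at $0$, that $dg_0(0)=0$, and that $dg_1(0),\dots,dg_m(0)$ are independent. Let $Z=\{g_1=\dots=g_m=0\}$ and $h=g_0|_Z$. Then $F$ is stably equivalent to $h$, and restricting functions of $v$ to $Z$ identifies $Q_F$ with $Q_h$.*

*Proof.* Take coordinates $(t,g_1,\dots,g_m)$ on the $v$-space and write $g_0=h(t)+\sum g_ih_i$, where $h_i(0)=0$. Then $F=h(t)+\sum g_i\,(w_i+h_i)$. ∎

**Lemma 2.** *If $p$ is an isolated singular point, then $K\cap U_a=0$ for every $a$. Conversely, if $p$ is singular and $K\cap U_a=0$, no singular point differs from $p$ in the factor $a$ alone.*

*Proof.* Write $F=w_0g_0+\sum w_ig_i$ in the homogeneous coordinates of the factor $a$. At $p$, all the $g_i$ vanish and $dg_0=0$. A point that agrees with $p$ in the other factors is therefore singular exactly when $\sum_{i\ge1}w_i\,dg_i(0)=0$. This says that $(w_i)_{i\ge1}\in K\cap U_a$. ∎

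**Lemma 3.** *Suppose two factors $y,z$ both have dimension $m$. Write $F=y^TM(x)z$, where $M$ is an $(m+1)\times(m+1)$ matrix depending on the other factors $x$. Every singular point of $F=0$ lies over a singular point of $\det M=0$. Over a singular point of $\det M=0$ where $M$ has rank $m$, there is exactly one singular point of $F=0$, and it has the same type.*

*Proof.* The singular points are given by $Mz=0$, $y^TM=0$ and $y^T(dM)z=0$. If $\operatorname{rk}M<m$, then $\det M$ and its differential vanish. If $\operatorname{rk}M=m$, the first two equations determine $y$ and $z$, and $d\det M$ is a nonzero multiple of $y^T(dM)z$.

In the latter case, move $y,z$ to the origin of their charts. Then $F=\alpha+\beta^Tz+y^T\gamma+y^TM'z$ with $M'$ invertible. Completing the square leaves $\alpha-\beta^TM'^{-1}\gamma=\det M/\det M'$. ∎

**Example 1 (products).** Let $\ell_0,\dots,\ell_m$ be multiaffine in some blocks $x$ and vanish at $0$. Add two blocks $y,z$ of size $m$, set $y_0=z_{m+1}=1$, and put
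$$F=\sum_{i=0}^m\ell_i\,y_iz_{i+1}-\sum_{i=1}^my_iz_i. \tag{2}$$
By Lemma 1, $F$ is stably equivalent to $\ell_0\cdots\ell_m$. The matrix $M$ is triangular with determinant $\pm\ell_0\cdots\ell_m$, and it has rank $m$ at $x=0$. In $Q_F$ we have
$$y_i=\ell_0\cdots\ell_{i-1},\qquad z_i=\ell_i\cdots\ell_m .$$

Suppose the $\ell_i$ are pairwise non-proportional members of a two-dimensional space $\Pi$. For $r\le m$, the $r+1$ products $y_iz_{m+1-j}$ with $i+j=r$ give a basis of $S^r\Pi$. Indeed, as binary forms, the $i$-th product is nonzero at the root of $\ell_i$, while all later ones vanish there. Hence, if $W$ is the space of multiaffine polynomials in $x$,
$$\text{the image of }V\text{ in }Q_F\text{ contains }W\cdot S^r\Pi\text{ for all }r\le m. \tag{3}$$

**Example 2 (corank $\delta$).** Suppose $\delta\ge2$ and the three largest entries of $\mathbf k$ have a common value $k$. Call these blocks $x,y,z$ and the others $u_i$, so that $\delta=k+\sum_{i\le n-3}k_i$. Choose injective linear maps $A_i:\mathbb C^{k_i}\to\mathbb C^k$ and a skew $k\times k$ matrix $\Omega$ of corank at most one. Put
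$$F_2=(z+\Omega x)\cdot\Big(x+y+\sum A_iu_i\Big). \tag{4}$$
This is multiaffine because $\Omega x\cdot x=0$. Its kernel
$$K=\Big\{z=-\Omega x,\ \ x+y+\sum A_iu_i=0\Big\}$$
has dimension $\delta$ and meets every block trivially.

Let $K_{ab}=K\cap(U_a\oplus U_b)$. Then $\dim K_{ab}\le\delta/2$. Indeed, if one of the two blocks is $u_i$, then $K_{ab}$ injects into it, and $k_i\le\delta/2$. Otherwise $K_{ab}$ is zero or isomorphic to $\ker\Omega$.

*A general multiaffine cubic form restricts to a smooth cubic on $\mathbb P(K)$.* By Bertini's theorem it suffices to examine the base locus, which is the union of the $\mathbb P(K_{ab})$. Take $0\ne v\in K_{ab}$. Multiply two linear forms on $U_a$ and $U_b$, both nonzero at $v$, by a linear form on any third block. The differentials at $v$ of these cubics span the annihilator of $K_{ab}$ in $K^*$. Being singular at $v$ thus imposes $\delta-\dim K_{ab}>\dim\mathbb P(K_{ab})$ conditions, which proves the claim.

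Adding a general multiaffine cubic to (4) therefore gives an isolated singular point of corank $\delta$, with $\mu=2^\delta$.

### C. Models and change of format

**Definition.** Let $F\in V$ have an isolated singular point at $p$, and let $\rho:V\to Q_F$ be the natural map. We call $F$ a *model* of its singularity if $\rho$ is onto and $p$ is the only common zero on $X$ of the forms in $\ker\rho$.

A point $q$ is such a common zero exactly when evaluation at $q$, defined up to a scalar, equals $\theta\circ\rho$ for some nonzero $\theta\in Q_F^*$. When $\rho$ is onto, $q=p$ exactly when $\theta$ kills the maximal ideal.

**Proposition 1.** *If a format contains a model of $f$, then the conclusion of Theorem 1(b) holds for $f$ in that format.*

*Proof.* Let $F$ be the model, and let $\mathcal F(u,\lambda)$ be the miniversal deformation of its germ. By versality, for $G\in V$ near $F$ and $u$ in a small neighbourhood $U$ of $p$,
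$$G(u)=\mathcal F(\Psi_G(u),\kappa(G)).$$
Here $\Psi_G$ is a holomorphic family of coordinate changes, $\Psi_F=\mathrm{id}$ and $\kappa(F)=0$. Differentiating gives $d\kappa_F=\rho$, so $\kappa$ is a submersion.

The fibre $S=\kappa^{-1}(0)$ is therefore a manifold with $T_FS=\ker\rho$. Every $G\in S$ near $F$ has exactly one singular point in $U$, and it has type $f$.

The forms in $T_FS$ have no common zero on the compact set $X\setminus U$. After shrinking $S$, the same holds for every $T_GS$. So the equation $G(q)=0$ is transverse on $S\times(X\setminus U)$. By Sard's theorem, almost every $G\in S$ has no singular point outside $U$.

Fix such a $G$. Forms $G'$ near $G$ also have no singular point outside $U$, so $\mathrm{Det}(G')=0$ exactly when $\kappa(G')\in\Sigma_f$. Since $\kappa$ is a submersion and $\kappa(G)=0$, this gives the product structure. ∎

If $p$ is already the only singular point of $F=0$, we may take $G=F$.

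**Lemma 4.** *Let $F$ have an isolated singular point at $p$. Each of the following implies that $F$ is a model.*

(i) *The blocks can be divided into two sets $A,B$ such that the variables of $A$ generate the maximal ideal of $Q_F$, and the multiaffine polynomials in $B$ map onto $Q_F$.*

(ii) *The map $\rho$ is onto, $F\in J(F)$, and $p$ is the only singular point of the section.*

*Proof.* (i) Write $V=V_A\otimes V_B$, and suppose $\theta\circ\rho=\alpha\otimes\beta$ is an evaluation. Since $\rho(V_B)=Q_F$, we have $\alpha(1)\ne0$, and we may take $\alpha(1)=1$. Then $\theta(xb)=\alpha(x)\theta(b)$ for all variables $x$ of $A$ and all $b\in Q_F$. As $x$ is nilpotent, $\alpha(x)=0$. So $\theta$ kills the maximal ideal.

(ii) Consider the forms $w_i\,\partial F/\partial w_j$, where $w_i,w_j$ are homogeneous coordinates of the same factor. By Euler's identity their local equations lie in $(F)+J(F)=J(F)$, so they belong to $\ker\rho$. Their common zeros are the singular points. ∎

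From now on, formats may be reordered and padded with zero entries. Let $\mathbf k^-$ be obtained by lowering the two largest entries of $\mathbf k$ by one. Directly from the definition of $\delta$,
$$\delta(\mathbf k^-)=\begin{cases}\delta-2&\text{if the three largest entries are equal, in which case }\delta\ge d/3,\\ \delta&\text{otherwise.}\end{cases} \tag{5}$$

We say that a format *dominates* $\mathbf k$ if it is obtained from $\mathbf k$ by a sequence of the following moves:

- split an entry into two summands;
- add a vector $\mathbf e$ of non-negative integers with $\delta(\mathbf e)\ge0$.

For instance, $\mathbf k$ dominates $\mathbf k^-$.

**Lemma 5.** *If an isolated singularity occurs in format $\mathbf k$, it occurs in every format dominating $\mathbf k$. If it has a model in format $\mathbf k$, it has one in every such format.*

*Proof.* *Splitting.* Let $X'$ and $V'$ belong to the split format. The affine chart is unchanged and $V\subset V'$, so we keep $F$. Suppose $F$ is a model for $X$, and that $\theta\circ\rho'$ is evaluation at $q'\in X'$.

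Its restriction $\theta\circ\rho$ to $V$ is nonzero because $\rho$ is onto. This restriction is a limit of multiples of evaluations at points of the common chart, so it is an evaluation at a point of $X$. That point must be $p$. Hence $\theta$ kills the maximal ideal, and $q'=p$.

*Adding.* Every $\mathbf e$ with $\delta(\mathbf e)\ge0$ carries a nondegenerate multiaffine quadratic form. For $(1,1)$ and $(1,1,1)$, take $uv$ and $uv+vw+wu$. If $\sum e_i\ge4$, then $\delta(\mathbf e^-)\ge0$ by (5), and we add a term $uv$ to a form for $\mathbf e^-$.

Add such a form, in new variables, to $F$. The type and the local algebra do not change. Every multiaffine monomial containing a new variable lies in the new kernel. So a common zero of that kernel lies in the old Segre variety, where it must be $p$ if $F$ was a model. ∎

## III. Proof of Theorem 1

### A. The largest corank

Let $p$ be an isolated singular point, and write $F=g_0+\sum w_ig_i$ with $w$ the largest block. By Lemma 2, the $k_n$ differentials $dg_i(0)$ are independent on a space of dimension $d-k_n$. Thus $\delta\ge0$. By Lemma 1, $F$ is stably equivalent to a germ in $\delta$ variables, so its corank is at most $\delta$.

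When $\delta=1$ the type is $A_\mu$. Moreover, $\mu+1$ is the multiplicity of an isolated solution of $g_0=\dots=g_{k_n}=0$ on $\prod_{i<n}\mathbb P^{k_i}$, which has dimension $k_n+1$. Bézout's inequality [12, Ch. 12] gives
$$\mu+1\le\frac{(k_n+1)!}{k_1!\cdots k_{n-1}!}. \tag{6}$$
For three qubits this forces $\mu=1$, and $xy+yz+zx$ shows that $A_1$ occurs.

It remains to attain corank $\delta$ in the other formats.

- If $\delta=0$, take a nondegenerate multiaffine quadratic form.
- If $\delta=1$ and $d\ge5$, apply (5) repeatedly until $d=5$. We reach $(1,2,2)$ or its splitting $(1,1,1,2)$. Example 1 with $\ell_0=\ell_1=\ell_2=x$ gives $A_2$ in format $(1,2,2)$.
- If $\delta\ge2$, apply (5) until the three largest entries are equal. This preserves $\delta$, and Example 2 applies.

In the last two cases Lemma 5 carries the singularity back to $\mathbf k$. This proves (a).

### B. A three-party model of every singularity

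By Proposition 1, part (b) follows once we have a model. If $c=0$, a nondegenerate multiaffine quadratic form is one. So assume that $f\in\mathfrak m^3$ is a germ in $c\ge1$ variables, and put $J=J(f)$.

We use a variant of Tougeron's theorem; its formal version is [13, Prop. 2.2].

**Lemma 6.** *If $g-f\in J^2$, then $g$ is equivalent to $f$ and $J(g)=J$.*

*Proof.* Write $g-f=\nabla f^T\,\Gamma(x)\nabla f$ and
$$f(x+h)=f(x)+\nabla f^Th+h^TR(x,h)h .$$
Here $R(0,0)=0$ because $f\in\mathfrak m^3$. Substituting $h=A(x)\nabla f$, it suffices to solve the matrix equation
$$A+A^TR(x,A\nabla f)A=\Gamma(x).$$
At $x=0$ its left side is $A$, so the implicit function theorem gives a solution. Since $h\in\mathfrak m^2$, the map $x\mapsto x+h$ is a change of coordinates. Finally, the partial derivatives of $g-f$ lie in $\mathfrak mJ$, so Nakayama's lemma gives $J(g)=J$. ∎

The partial derivatives of $f$ form a regular sequence. So $J/J^2$ is free of rank $c$ over $Q_f$, and $\dim\mathcal O/J^2=(c+1)\mu$. The standard monomials for any monomial order give a basis $\mathcal B$ of $\mathcal O/J^2$ that is closed under division. By Lemma 6 we may assume
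$$f=\sum_{b\in\mathcal B}f_b\,b .$$
We still have $f\in\mathfrak m^3$, and $\mathcal B$ spans $Q_f$.

For each $b\ne1$ in $\mathcal B$, choose a factorization $b=x_{i(b)}b'$ and introduce variables $y_b,z_b$. For the monomial $1$, put $y_1=1$. Define
$$F=\sum_{b\ne1}f_b\,x_{i(b)}y_{b'}+\sum_{b\ne1}z_b\,\big(y_b-x_{i(b)}y_{b'}\big).$$
This is multiaffine of format $(c,m,m)$, where $m=(c+1)\mu-1$. It has no linear term, since $f_b=0$ when $\deg b<3$.

Apply Lemma 1 with $w=z$. The manifold $Z$ is given by $y_b=b(x)$, so $F$ is stably equivalent to $f$. The classes of $1$ and the $y_b$ span $Q_F$, and the $x_i$ generate its maximal ideal. By Lemma 4(i), with $B=\{y\}$, the polynomial $F$ is a model of $f$.

### C. Passing to an arbitrary format

Suppose $\delta\ge c$ and $d\ge6(c+1)\mu$. Then $n\ge3$, $d\ge6m$ and $m\ge c$. We show that $\mathbf k$ dominates $(c,m,m)$.

Merging the two smallest entries replaces $\delta$ by $\min\big(\delta,\ d-2(k_1+k_2)\big)$. Merge them, and reorder, as long as there are at least four entries and the new value is at least $c$. The original format dominates the final one, which we again call $\mathbf k$. There are two cases.

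- If $n=3$, then $k_1\ge\delta\ge c$ and $k_2\ge d/4\ge m$.
- If $n\ge4$, then $d-2(k_1+k_2)<c$, so $k_2>(d-c)/4\ge m$.

In both cases $\mathbf e=\mathbf k-(0,\dots,0,c,m,m)$ has non-negative entries, with sum $E=d-c-2m$. These entries satisfy
$$\begin{aligned}2e_i&\le d-\delta-2m\le E&&(i=n-1,\ n),\\ 2e_{n-2}&\le 2d/3-2c\le E,\\ 2e_i&\le d/2\le E&&(i\le n-3).\end{aligned}$$
Thus $\delta(\mathbf e)\ge0$, and Lemma 5 provides a model of $f$ in the original format.

### D. Qubits

By finite determinacy, we may take $f\in\mathfrak m^3$ to be a polynomial of degree at most $\mu+1$. Write $f=\sum x_ih_i$ with $h_i\in\mathfrak m^2$ and $\deg h_i\le\mu$. Let $L=\lfloor\log_2\mu\rfloor+1$, so that $\mu<2^L$.

Introduce variables $u_{ij},w_{ij}$ for $1\le i\le c$ and $0\le j<L$. By binary expansion of exponents, the substitution $u_{ij}=x_i^{2^j}$ identifies the polynomials of degree at most one in each $u_{ij}$ with those of degree less than $2^L$ in each $x_i$. Let $\tilde h_i(u)$ correspond to $h_i$, and put
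$$F=\sum_ix_i\tilde h_i(u)+\sum_{i,j}w_{ij}\big(u_{ij}-x_iu_{i0}\cdots u_{i,j-1}\big).$$
This polynomial has degree at most one in each of its $c(2L+1)$ variables.

In Lemma 1, the manifold $Z$ is given by $u_{ij}=x_i^{2^j}$, so $F$ is stably equivalent to $f$. Since $\mathfrak m^\mu\subset J$, the multiaffine polynomials in $u$ map onto $Q_F$. By Lemma 4(i), $F$ is a model. By Lemma 5 we may add any number $r\ge2$ of further qubits. This completes the proof of Theorem 1. ∎

**Remark.** The product structure in Theorem 1(b) requires $2^n\ge\mu$. For fixed corank, the logarithmic order of the qubit bound is therefore optimal.

## IV. Proof of Theorem 2

### A. The formats with only simple singularities

For $\delta\le1$, Section III.A shows that only finitely many types $A_\mu$ occur. For the two remaining systems, the list $A_1,A_2,A_3,D_4$ is due to [1, 2]. We include a proof by hand that no other type occurs. Let $p$ be an isolated singular point.

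*Three qutrits.* If some $B_{ab}$ is invertible, Lemma 3 shows that $p$ has the type of an isolated singular point of a plane cubic. This is $A_1$, $A_2$, $A_3$ or $D_4$.

Otherwise all three $B_{ab}$ have rank at most one. By Lemma 2, the two that involve a given block have no common kernel in that block. In suitable bases, then, $F_2=x_1y_2+y_1z_2+z_1x_2$, and the type is $A_1$.

*Four qubits.* By Lemma 2 some $B_{ab}$ is nonzero. By Lemma 3, $p$ has the type of an isolated singular point of a curve of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$. A nonreduced curve of this bidegree has no isolated singular point. An integral one has arithmetic genus one, so its singular point is $A_1$ or $A_2$.

In a reduced reducible curve, the components are smooth and any two have intersection number at most two. Two components through a point give $A_1$ or $A_3$. Three components through a point have bidegrees $(1,0)$, $(0,1)$, $(1,1)$ and give $D_4$. Four cannot pass through one point.

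### B. Reduction to five formats

**Lemma 7.** *Every format with $\delta\ge2$, other than $(1,1,1,1)$ and $(2,2,2)$, dominates a format in Table I.*

| Format $\mathbf k$ | Local dimensions | Family with models |
|---|---|---|
| $(2,3,3)$ | $3\times4\times4$ | $X_9$ |
| $(1,1,2,2)$ | $2\times2\times3\times3$ | $J_{10}$ |
| $(1,1,1,1,1)$ | five qubits | $P_8$ |
| $(1,2,2,2)$ | $2\times3\times3\times3$ | $P_8$ |
| $(3,3,3)$ | $4\times4\times4$ | $P_8$ |

*Table I. The five basic formats.*

*Proof.* We use induction on $d$. We have $k_n\le(d-2)/2$, so $d\ge5$. For $d=5$ the format is five qubits. For $d=6$ or $7$, all entries are at most $2$, and the format is obtained from $(1,1,2,2)$ or $(1,2,2,2)$ by splitting.

Let $d\ge8$ and $\mathbf k\ne(2,3,3),(3,3,3)$. Suppose the three largest entries equal $k$. Then $\delta=d-2k\ge4$, as one sees by treating $k\le2$, $k=3$ and $k\ge4$ separately. So (5) gives $\delta(\mathbf k^-)\ge2$ in every case. Also, $\mathbf k^-$ has dimension at least $6$, and $\mathbf k^-=(2,2,2)$ would force $\mathbf k=(2,3,3)$. The induction hypothesis therefore applies to $\mathbf k^-$. ∎

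We now construct, in each format of Table I, models with infinitely many values of the modulus. We use Lemma 4(ii). The condition $F\in J(F)$ holds because the germs are equivalent to quasihomogeneous ones.

### C. The families $X_9$ and $J_{10}$

*Format $(2,3,3)$.* In (2), take four pairwise non-proportional linear forms $\ell_i(x_1,x_2)$. This gives any member of $X_9$. Four concurrent lines have a single singular point, so by Lemma 3 the section has only one. By (3), the image of $\rho$ contains all polynomials in $x$ of degree at most four, and these span the local algebra.

*Format $(1,1,2,2)$.* Take $\ell_i=x_1+x_2+a_ix_1x_2$ for $i=0,1,2$, with distinct $a_i$. These define smooth $(1,1)$-curves in $\mathbb P^1\times\mathbb P^1$. They are pairwise tangent at the origin and have intersection number two, so they meet nowhere else. By Lemma 3 the section has only one singular point.

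Give $s=x_1+x_2$ weight $2$ and $t=x_1$ weight $1$. Then $x_1x_2=-t^2+st$, so $\ell_0\ell_1\ell_2$ has initial form $\prod(s-a_it^2)$. This gives any member of $J_{10}$.

Here $\Pi=\langle s,x_1x_2\rangle\subset W$. By (3), the image of $\rho$ contains $S^r\Pi$ for $r\le3$ and $t\,S^r\Pi$ for $r\le2$. Every monomial in $s,t$ of weight at most six is the initial form of one of these polynomials. Germs of higher weight vanish in the local algebra, so $\rho$ is onto.

### D. The family $P_8$

The last three formats of Table I have $\delta=3$ and fit Example 2. Take $F=F_2+G$, with $F_2$ as in (4) and $G$ a general multiaffine polynomial of order at least three. Its cubic part restricts to a smooth cubic $C$ on $K$, so $p$ has type $P_8$.

*There is no other singular point.* The system of polynomials $G$ has no base point that differs from $p$ in three or more factors, so Bertini's theorem excludes such points. Lemma 2 excludes points that differ from $p$ in one factor.

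Consider points that differ from $p$ in exactly the factors $a,b$. On the corresponding $\mathbb P^{k_a}\times\mathbb P^{k_b}$, the form $F$ restricts to $B_{ab}$. Its singular locus there has dimension at most $k_a+k_b-2\operatorname{rk}B_{ab}$. At each point under consideration, the $d-k_a-k_b$ remaining derivatives can be given arbitrary values by varying $G$. So it suffices that
$$k_a+k_b-2\operatorname{rk}B_{ab}<d-k_a-k_b .$$
This is clear when $k_a+k_b<d/2$. In the other cases, $a,b$ are two of the blocks $x,y,z$, and $k=2$ or $3$. Then $\operatorname{rk}B_{ab}\ge2$, so the left side is at most $2$ and the right side is $3$.

*The map $\rho$ is onto.* The graded algebra associated with $Q_F$ is $S^\bullet K^*/J(C)$, whose pieces have dimensions $1,3,3,1$. A homogeneous polynomial contributes its restriction to $K$. Degrees zero and one are clearly attained.

Let $\Lambda_a\subset K^*$ consist of the restrictions of linear forms on $U_a$. Since $K\cap U_a=0$, we have $\sum_{b\ne a}\Lambda_b=K^*$. Hence
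$$\sum_{a\ne b}\Lambda_a\Lambda_b=\sum_a\Lambda_aK^*=S^2K^*,$$
which settles degree two.

For degree three, let $\mathcal L$ be the space of restricted multiaffine cubics. The variables $x$ and $u_i$ are coordinates on $K$. The space $\mathcal L$ contains a product of three independent linear forms:

- for five qubits, take $xu_1u_2$;
- for $(1,2,2,2)$, take $x_1$, the variable $u$, and the form in $z$ that restricts to $x_2$;
- for $(3,3,3)$, take a nonzero element of $\Lambda_z$ and complete it to a basis using $\Lambda_x=\Lambda_y=K^*$.

The $j$-invariant has a pole at a triangle, so it is not constant on $\mathcal L$. For general $C$, some element of $\mathcal L$ is therefore not tangent to the $GL(K)$-orbit of $C$. That tangent space is the degree-three part of $J(C)$, so degree three is attained. The same argument shows that infinitely many values of $j$ occur.

By Lemmas 5 and 7 and Proposition 1, every format that fails condition 3 of Theorem 2 has infinitely many simple elliptic types, each occurring as the only singular point of a section. Together with Section IV.A, this proves Theorem 2. ∎

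## V. The hyperdeterminant and the onion-like structure

Miyake [6] organizes entanglement classes into nested strata by means of the singularities of $\mathrm{Det}$. Near a state given by Theorem 1(b), the map $\kappa$ of Proposition 1 preserves the singular types of the sections. The stratification by singular type is thus the pull-back, under a submersion, of the stratification of the miniversal base of $f$. In particular, every configuration of singularities into which $f$ deforms is realized by arbitrarily close states.

For three qutrits and $f=D_4$, the transversal slice can be written down explicitly.

*Proof of Theorem 3.* The form $\langle\varphi_\lambda|$ equals $y^TM_\lambda(x)z$, where the rows correspond to $y_0,y_1,y_2$, the columns to $z_1,z_2,z_0$, and
$$M_\lambda=\begin{pmatrix}x_1&0&\lambda_2x_1+\lambda_3x_2+\lambda_4x_0\\-x_0&x_1+x_2&\lambda_1x_2\\0&-x_0&x_2\end{pmatrix}.$$
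Its determinant is the homogenization of (1). This cubic meets the line $x_0=0$ in three distinct points, so it is smooth there. Where $x_0\ne0$, the matrix has rank at least two.

By Lemma 3, $\mathrm{Det}(\varphi_\lambda)$ vanishes exactly when the curve (1) is singular. The discriminant $\Delta(\lambda)$ of (1) is irreducible, so $\mathrm{Det}(\varphi_\lambda)$ is a nonzero constant times $\Delta^e$ for some $e\ge1$.

The form $\langle\varphi_0|$ is (2) with $(\ell_0,\ell_1,\ell_2)=(x_1,x_1+x_2,x_2)$, and its section has a single singular point. The four directions $x_2y_1,x_1,x_2,1$ of the family map to the basis $x_1x_2,x_1,x_2,1$ of the local algebra. So $\langle\varphi_0|$ is a model by Lemma 4(ii), and $\kappa$ restricts to a local isomorphism on the family.

Since $\mathrm{Det}$ is reduced, the proof of Proposition 1 shows that near $\langle\varphi_0|$ it is a unit times $\Delta\circ\kappa$. Its restriction to the family is therefore reduced, and $e=1$. ∎

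## VI. Conclusion

Table II places the results of [1, 2] among all multipartite systems.

| System | Isolated singular points of sections |
|---|---|
| $\delta<0$ | none |
| $\delta=0$ | $A_1$ |
| $\delta=1$ | only $A_\mu$, with $\mu$ bounded by (6) |
| four qubits, three qutrits | $A_1,A_2,A_3,D_4$ |
| all others | infinitely many types, of largest corank $\delta$ |

*Table II. Isolated singularities by format.*

The coincidence between four qubits and three qutrits has a common source: by Lemma 3, their non-Morse isolated singular points are those of curves of arithmetic genus one. They are the only systems in which $D_4$ occurs and every isolated singularity is simple. For fixed $\delta$ and growing dimension, the types that occur exhaust the isolated singularities of corank at most $\delta$.

We have not determined the full list of types in each individual format. In particular, the largest $\mu$ for which $A_\mu$ occurs in a general format with $\delta=1$ is left open here.
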